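\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bga}{\boldsymbol\gamma}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bxi}{\boldsymbol\xi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GR}{GR}
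\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Forms in prime elements and differing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_1,\ldots,F_R$ be forms on the ring of integers of a number field $L$,
with degrees having maximum $D$ and sum $\cD$. If the system has rank greater
than $40\cdot4^D\cD^2$, we prove an asymptotic formula for the number of its
solutions whose norm is prime. The same holds, with the same bound, for forms
over any number field $K$ and with any \'etale $K$-algebra in place of $L$.
Thus a polynomial whose degree equals its number of variables takes prime
values with the expected frequency on any variety of large rank. The case of a
split algebra is a Birch--Goldbach theorem over all number fields, with a
number of variables independent of the field. We deduce a local-global
principle for the Zariski density of prime points, and we show that every large
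admissible integer is the trace of the $k$-th power of a single prime element
in any totally real field of large degree.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Two classical questions ask whether a diophantine equation can be solved in
primes, and whether a thin set of algebraic integers contains prime elements.
This paper proves one theorem that answers both for equations of large rank.

The first question goes back to Vinogradov \cite{Vin} and Hua \cite{Hua}. For
general forms its model is the theorem of Birch \cite{Bir} on integer
solutions. That theorem was extended to number fields by Skinner \cite{Ski}, to
differing degrees by Browning and Heath-Brown \cite{BHB}, and to both at once
by Frei and Madritsch \cite{FM}. Prime solutions over $\Q$ were counted by Cook
and Magyar \cite{CM}, and for differing degrees by Yamagishi \cite{Yam18}, in a
number of variables of tower type. Exponential bounds are due to Yamagishi
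\cite{Yam22} and to Liu and Zhao \cite{LZ}. Liu and Xie \cite{LX} treated
nonsingular systems of $R$ forms of degrees between $2$ and $D$ in
\begin{equation}\label{eq:LX}
n\ge D^24^{D+6}R^5
\end{equation}
variables; see also their sequel \cite{LX2}. For one nonsingular form of degree
$d\ge4$, Diao and Yamagishi \cite{DY} need only $n\ge24d^42^d$.

On the second question, Friedlander and Iwaniec \cite{FI} and Heath-Brown
\cite{HB} dealt with special thin subsets of $\Z[i]$ and $\Z[\sqrt[3]2]$.
Maynard \cite{May} counted prime elements on certain linear subspaces of a
number field, and Kai \cite{Kai2} counted linear patterns of prime elements. We
know of no earlier result on prime elements lying on a general nonlinear
subvariety of a number field. The partitions of the variables used in
\cite{CM,LZ,DY} are not available for this problem, since the primality of a
norm is a single condition on all the coordinates.

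Let $K$ be a number field of degree $m$ with ring of integers $\fo$. Let
\[
A=L_1\times\cdots\times L_s,\qquad n_i=[L_i:K],\qquad n=n_1+\cdots+n_s,
\]
where the $L_i$ are finite extensions of $K$, and let
$\cO=\cO_1\times\cdots\times\cO_s$ be the product of their rings of integers.
Put $K_\infty=K\otimes_\Q\R$ and $A_\infty=A\otimes_\Q\R$. We write $\Nm$ for
the absolute norm of an ideal, and for the absolute value of the norm of an
element to $\Q$. Call $x=(x_1,\ldots,x_s)\in\cO$ a \emph{prime point} if every
$\Nm x_i$ is a rational prime. The first question is the case $A=K^n$, and the
second is the case $s=1$.

A \emph{form of degree $d\ge1$} on $A$ is a function $F(x)=T(x,\ldots,x)$, where
$T\colon A^d\to K$ is symmetric and $K$-multilinear. Let
$\bF=(F_1,\ldots,F_R)$ be a system of forms with degrees $d_j$ and multilinear
forms $T_j$, and put
\[
D=\max_jd_j,\qquad \cD=d_1+\cdots+d_R .
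\]
After multiplying the equations by a positive integer we may assume, as we do
throughout, that $T_j(\cO^{d_j})\subseteq\fo$. The system is
\emph{nonsingular} if its Jacobian matrix has rank $R$ at every nonzero
solution of $\bF(x)=\boldsymbol0$ over $\overline K$.

\begin{theorem}\label{Thm1}
Let $\bF$ be a nonsingular system of forms on $A$ of degrees at least $2$, and
suppose that
\[
n\ge 40\cdot4^D\cD^2+R .
\]
Then the prime points on the variety $V\colon\bF(x)=\boldsymbol0$ are Zariski
dense in $V$, provided that

\textup{(i)} $V$ has a point in $(\cO\otimes\Z_p)^\times$ for every prime $p$,
and

\textup{(ii)} $V$ has a point in $A_\infty^\times$.
\end{theorem}

This is a local-global principle of the kind proposed by Bourgain, Gamburd and
Sarnak \cite{BGS}, for an arbitrary product of norm forms in disjoint
variables.

To state the quantitative version we define the rank. Identify the algebra
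$A\otimes_K\overline K$ with $\overline K{}^n$, and call the resulting
coordinates \emph{split}. For a form $F$ of degree at least $2$, let $\rk F$ be
the codimension of $\{\nabla F=0\}$ in $\overline K{}^n$. For a linear form,
let $\rk F$ be its number of nonzero coefficients in split coordinates. Let
$\rk\bF$ be the least rank of a nontrivial $K$-linear combination of forms
$F_j$ having a common degree.

Put $\theta_i(x_i)=\log\Nm x_i$ if $\Nm x_i$ is prime and $\theta_i(x_i)=0$
otherwise, and put $\theta(x)=\prod_i\theta_i(x_i)$. Fix a smooth real function
$w$ with compact support in $A_\infty^\times$. For $\bb\in\fo^R$ define
\[
\mathcal N(P;\bb)=\sum_{\substack{x\in\cO\\ \bF(x)=\bb}}w(x/P)\,\theta(x).
\]
Let $\rho$ be the product of the residues at $1$ of the Dedekind zeta functions
of $L_1,\ldots,L_s$.

\begin{theorem}\label{Thm2}
Let $\bF$ be a system of forms on $A$ of any positive degrees, and suppose that
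\begin{equation}\label{eq:rank}
\rk\bF>40\cdot4^D\cD^2 .
\end{equation}
Then for every $B>0$, uniformly in $\bb\in\fo^R$,
\[
\mathcal N(P;\bb)=\rho^{-1}\mathfrak S(\bb)\,
\mathfrak I\big((b_jP^{-d_j})_j\big)\,P^{m(n-\cD)}
+O\big(P^{m(n-\cD)}(\log P)^{-B}\big),
\]
where $\mathfrak S$ and $\mathfrak I$ are the singular series and the singular
integral defined in \eqref{eq:SI}.
\end{theorem}

The bound \eqref{eq:rank} involves neither $K$ nor the $L_i$. When $K=\Q$ and
$s=1$, Theorem \ref{Thm2} is the Bateman--Horn formula on the variety
$\bF(x)=\bb$ for a norm form of degree $n$ in $n$ variables. The primes it
produces have size about $P^n$, and there are only $O(P^{n-\cD})$ of them. When
$A=K^n$, it is the analogue in prime elements of the theorems of Skinner and of
Frei and Madritsch. When $A=\Q^n$, it replaces $R^5$ in \eqref{eq:LX} by $R^2$,
and it allows singular systems and linear equations.

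The dependence on $D$ remains exponential, and we do not reach the order $2^D$
of Birch's theorem. In particular, for one form of large degree on $\Q^n$ the
result of \cite{DY} is stronger. For linear subspaces, \cite{May} allows a much
larger codimension.

A special case is a Waring--Goldbach theorem with a single prime.

\begin{corollary}\label{Cor}
Let $k\ge1$ and let $L$ be a totally real field of degree $n>40k^24^k$. Let $b$
be a sufficiently large integer such that $\Tr_{L/\Q}(x^k)=b$ is soluble in
$(\cO_L\otimes\Z_p)^\times$ for every $p$. Then $b=\Tr_{L/\Q}(\pi^k)$ for some
totally positive $\pi\in\cO_L$ of prime norm.
\end{corollary}

\section{Outline of the proof of Theorem \ref{Thm2}}

For $x$ in $K_\infty$ or $A_\infty$, let $|x|$ be the largest absolute value of
its complex conjugates. For vectors we take the maximum over the coordinates.
Let $\fd$ be the different of $K$, and give $\T=K_\infty/\fd^{-1}$ its Haar
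probability measure. Put
\[
\|\alpha\|=\min_{a\in\fd^{-1}}|\alpha-a|,\qquad
E(\alpha)=\exp(2\pi i\Tr_{K/\Q}\alpha).
\]
Note that $\|q\alpha\|\le|q|\,\|\alpha\|$ for $q\in\fo$. Implied constants may
depend on $K,A,\bF,w$ and on parameters named $B$ or $\varepsilon$, and $P$ is
always sufficiently large.

By orthogonality,
\begin{equation}\label{eq:circle}
\mathcal N(P;\bb)=\int_{\T^R}S(\bal)E(-\bal\cdot\bb)\,d\bal,\qquad
S(\bal)=\sum_{x\in\cO}w(x/P)\theta(x)E(\bal\cdot\bF(x)).
\end{equation}
Let $\mathfrak M(Q)$ be the set of $\bal\in\T^R$ for which some nonzero
$q\in\fo$ satisfies
\[
|q|\le Q,\qquad \|q\alpha_j\|\le QP^{-d_j}\quad(1\le j\le R).
\]
The heart of the paper is the following pointwise estimate. Its saving is
proportional to the rank, and it loses only a power of $\log P$. Consequently
we need neither a mean-value theorem nor enlarged major arcs.

\begin{proposition}\label{Prop}
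Put $\kappa=\rk\bF/(20\cdot4^D\cD)$. There is a constant $C>0$ such that, for
$1\le Q\le P^{1/2}$ and $\bal\notin\mathfrak M(Q)$,
\[
S(\bal)\ll P^{mn}Q^{-m\kappa}(\log P)^C .
\]
\end{proposition}

To prove it we apply Vaughan's identity in each field $L_i$. This writes
$x_i=u_iv_i$, with sizes that vary with $i$. We then work down through the
degrees. At degree $d$ we difference the sum in two ways, one using the factors
of Type I and one using those of Type II. The shifts are short vectors dilated
by powers of $2$, and the dilations are chosen so that both ways give
inequalities for the same multiple of $\bal$. The two sets of inequalities can
therefore be pooled. If they do not yield a rational approximation, then some
$K$-linear combination of the forms has small rank. Finally, the approximations
at successive scales are shown to agree.

Several of these ideas have earlier sources. The use of Vaughan's identity in
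every factor, and the comparison of approximations under repeated doubling, are
adapted from the minor arc argument of \cite[\S7]{LX}. The descent through the
degrees is that of \cite{BHB}. Rational pencils are used as by Dietmann
\cite{Die} and Schindler \cite{Sch}, and the rank of $F(uv)$ was studied by
Yamagishi \cite{Yam19,Yam22}. Counting points over $K$, so that the degree of
$K$ cancels, is Skinner's device \cite{Ski}.

We prove the rank inequality in \S3 and decompose $S(\bal)$ in \S4.
Proposition \ref{Prop} is proved in \S5 and applied to the minor arcs in \S6.
The singular series and integral are treated in \S7, and the results of \S1 are
deduced in \S8.

\section{Ranks of forms and of multilinear forms}

In this section varieties are taken over $\overline K$. Every component of a
closed cone contains the origin. Hence the codimension of a closed cone does
not increase under preimage by a linear map, and codimension is subadditive
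under intersection of closed cones.

It follows that $\rk(F+G)\le\rk F+\rk G$ for forms of the same degree $d\ge2$.
A product of two nonconstant forms has rank at most $2$. So putting $r$
coordinates equal to zero lowers the rank of a form by at most $2r$.

For a multilinear form $T$ in $k\ge2$ arguments, the \emph{geometric rank}
$\GR(T)$ of Kopparty, Moshkovitz and Zuiddam \cite{KMZ} is the codimension of
the cone
\[
\mathcal Y(T)=\{(h_1,\ldots,h_{k-1}):T(h_1,\ldots,h_{k-1},\,\cdot\,)=0\}.
\]
It does not depend on the order of the arguments. Indeed, regard $T$ as a
matrix in its last two arguments. Then $\GR(T)$ is the minimum over $r$ of $r$
plus the codimension of the set of $(h_1,\ldots,h_{k-2})$ at which this matrix
has rank $r$. So the last two arguments may be exchanged, and the first $k-1$
may plainly be permuted. By the remarks on cones, $\GR$ is subadditive and does
not increase when the arguments are composed with linear maps. Also
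$\rk F\le\GR(T)$ if $F(x)=T(x,\ldots,x)$ with $T$ symmetric.

For $I\subseteq\{1,\ldots,s\}$ write $A_I=\prod_{i\in I}L_i\subseteq A$ and
$n_I=\sum_{i\in I}n_i$. Fix a partition $\{1,\ldots,s\}=I\sqcup J\sqcup O$. Let
$F$ be a form of degree $d$ with symmetric multilinear form $T$. Let $T^I$ be
the restriction of $T$ to $A_I\times A^{d-1}$, and define a multilinear form on
$A_J^{2d}$ by
\[
T^J(k_1,\ldots,k_d,h_1,\ldots,h_d)
=\sum_{\sigma\in S_d}T(h_1k_{\sigma(1)},\ldots,h_dk_{\sigma(d)}).
\]

\begin{lemma}\label{lem:rank}
If $d\ge2$, then
\[
\rk F\le d\GR(T^I)+2\GR(T^J)+2n_O .
\]
If $d=1$ and $F$ vanishes on $A_I$, then $\rk F\le\GR(T^J)+n_O$.
\end{lemma}

\begin{proof}
Let $F_J$ be the restriction of $F$ to $A_J$. If $d=1$, then $T^J(k,h)=F(hk)$
is a diagonal bilinear form of rank $\rk F_J$, and the claim follows.

Let $d\ge2$, and let $\pi$ be the projection of $A$ onto $A_{J\cup O}$. The
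symmetric multilinear form of $F-F\circ\pi$ is
\[
\sum_{l=1}^dT(\pi h_1,\ldots,\pi h_{l-1},(1-\pi)h_l,h_{l+1},\ldots,h_d).
\]
Each term arises from $T^I$ by permuting the arguments and composing with
linear maps. Therefore
\[
\rk F\le d\GR(T^I)+\rk(F\circ\pi)\le d\GR(T^I)+\rk F_J+2n_O .
\]
It remains to show that $\rk F_J\le2\GR(T^J)$. Intersect $\mathcal Y(T^J)$ with
the linear space $k_1=\cdots=k_d=k$, $h_1=\cdots=h_{d-1}=h$. In split
coordinates the intersection is
\[
\{(k,h):k^{(l)}(\partial_lF_J)(hk)=0\text{ for all }l\}.
\]
Consider the part on which exactly $r$ specified coordinates of $k$ vanish.
There $hk$ lies in the singular locus of the form obtained from $F_J$ by
putting these coordinates equal to zero. For fixed $k$ this is a condition on
$h$ of codimension at least $\rk F_J-2r$. So this part has codimension at least
$r+\max(0,\rk F_J-2r)\ge\frac12\rk F_J$.
\end{proof}

\begin{lemma}\label{lem:count}
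Let $\Gamma$ be a fixed lattice in a $K$-vector space of dimension $l$. Let
$\mathcal Y$ be a subvariety of codimension $g$ defined by polynomials of
bounded degree. For $Z\ge1$ there are $O(Z^{m(l-g)})$ points
$x\in\Gamma\cap\mathcal Y$ with $|x|\ll Z$, uniformly in the coefficients of
the polynomials.
\end{lemma}

\begin{proof}
In coordinates over $K$ the points lie in a grid $\mathcal S^l$ with
$\#\mathcal S\ll Z^m$. By B\'ezout's theorem the components of $\mathcal Y$ are
bounded in number and in degree. An irreducible variety of dimension $e$ and
degree $\delta$ contains at most $\delta(\#\mathcal S)^e$ points of the grid,
as one sees by slicing along a nonconstant coordinate and using induction on
$e$.
\end{proof}

\section{Sums over prime elements}

Write $x\sim X$ if every conjugate of $x$ has absolute value $\asymp X$. In
$S(\bal)$ we have $x_i\sim P$ for every $i$. Let $\Lambda_i$ be the von
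Mangoldt function on the ideals of $\cO_i$, and fix integral representatives of
the ideal classes of $L_i$.

Let $1\le Z\le P^{1/20}$. We say that the function
$\vartheta_i=\theta_i-\Lambda_i$ on $\cO_i$ has \emph{Type} $0$. Next consider
functions
\begin{equation}\label{eq:conv}
\vartheta_i(x)=\sum_{\substack{u\in\fc_i^{-1},\ v\in\fc_i\\ uv=x}}a_i(u)b_i(v).
\end{equation}
Here $\fc_i$ is one of the representatives, $a_i,b_i\ll\log P$, and $b_i$ is
supported on pairwise non-associate elements $v\sim V_i$, where $V_i\ge1$. We
say that $\vartheta_i$ has
\begin{align*}
&\text{\emph{Type} I}&&\text{if } a_i=1\text{ and }V_i\ll Z^2,\\
&\text{\emph{Type} II}&&\text{if } Z\ll V_i\ll P^{1/2}.
\end{align*}

An ideal has $O(1)$ generators $x\sim P$, and the number of terms in
\eqref{eq:conv} is at most the number of ideal divisors of $x$. So for all
three types
\begin{equation}\label{eq:mass}
\sum_{x\sim P}\big(|\vartheta_i(x)|+|\vartheta_i(x)|^2\big)
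\ll P^{mn_i}(\log P)^{O(1)} .
\end{equation}
A function of Type $0$ is supported on generators of those powers of prime
ideals whose norm is $p^f$ with $f\ge2$. It therefore satisfies
\begin{equation}\label{eq:mass0}
\sum_{x\sim P}|\vartheta_i(x)|\ll P^{mn_i/2}\log P .
\end{equation}

\begin{lemma}\label{lem:vaughan}
The sum $S(\bal)$ is a sum of $O((\log P)^s)$ sums
\begin{equation}\label{eq:piece}
\Sigma(\bal)=\sum_{x\in\cO}W(x/P)\,\vartheta_1(x_1)\cdots\vartheta_s(x_s)\,
E(\bal\cdot\bF(x)),
\end{equation}
in which each $\vartheta_i$ has Type $0$, \textup{I} or \textup{II}, and $W$
belongs to a fixed finite set of smooth real functions supported in the support
of $w$.
\end{lemma}

\begin{proof}
It suffices to decompose each $\Lambda_i$. Let the subscripts $\le$ and $>$
denote restriction to ideals of norm at most, and greater than, $Z^{mn_i}$. On
ideals of norm greater than $Z^{mn_i}$, Vaughan's identity reads
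\[
\Lambda_i=\mu_\le*\log\Nm-(\mu_\le*\Lambda_{i,\le})*1+\mu_>*(\Lambda_{i,>}*1).
\]
Each term is a sum over factorizations $(x)=\fa\fb$, and all the coefficients
are $O(\log P)$ when $x\sim P$.

In the first term write
$\log\Nm\fb=\log(P^{mn_i}/\Nm\fa)+\log\Nm(x/P)$, and absorb the smooth function
$\log\Nm(x/P)$ into the weight. The first two terms then have coefficients
depending only on $\fa$, with $\Nm\fa\le Z^{2mn_i}$. Split the third term
according as $\Nm\fa\le P^{mn_i/2}$ or not, and in the second case exchange the
names of $\fa$ and $\fb$. In both parts $Z^{mn_i}<\Nm\fa\ll P^{mn_i/2}$, and
the coefficient is a function of $\fa$ times a function of $\fb$.

Now restrict $\fa$ to one ideal class and to a dyadic range
$V_i\le(\Nm\fa)^{1/(mn_i)}<2V_i$. Let $\fc_i$ represent the inverse class. By
Dirichlet's unit theorem we can choose, for each $\fa$, one generator
$v\sim V_i$ of $\fa\fc_i$. Then $\fa$ divides $x$ if and only if $u=x/v$ lies
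in $\fc_i^{-1}$, and in that case $\fb=u\fc_i$. This gives \eqref{eq:conv}.
\end{proof}

\section{The crucial proposition}

We now prove Proposition \ref{Prop}. Put
\[
Z=Q^{1/(10\cD)},\qquad \tau=\frac{\rk\bF}{2\cdot4^D},
\]
so that $Z\le P^{1/20}$ and $Z^\tau=Q^\kappa$. We may assume that $\tau>0$ and
that $Z$ exceeds a large constant, since otherwise the trivial bound suffices.
Fix a sum \eqref{eq:piece}, and let $I$, $J$ and $O$ be the sets of indices of
Types I, II and $0$. We suppose that
\begin{equation}\label{eq:large}
|\Sigma(\bal)|\ge P^{mn}Z^{-m\tau}(\log P)^{C_0}
\end{equation}
for a sufficiently large constant $C_0$. By Lemma \ref{lem:vaughan}, it is
enough to deduce that $\bal\in\mathfrak M(Q)$.

Let $d$ be one of the degrees, let $r$ be the number of forms of degree $d$,
and let $\bal^{(d)}=(\alpha_j)_{d_j=d}$. Our inductive hypothesis is that there
are a nonzero $q\in\fo$ and a real $H\ge1$ with
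\begin{equation}\label{eq:ind}
|q|\le H,\qquad \|q\alpha_j\|\le HP^{-d_j}\quad(d_j>d),\qquad
HZ^{10dr}\le P^{1/2}.
\end{equation}
Put $Y=Z^{6dr+1}$. Let $N,t\in\{1,2,4,\ldots\}$ and $M$ satisfy
\begin{equation}\label{eq:scales}
N\le\frac P{HYZ^2},\qquad t\le\frac{HY}Z,\qquad M=N^dt^{d-1}.
\end{equation}

\subsection{Differencing and the final summation}

Write $\Delta_hf(x)=f(x+h)\overline{f(x)}$.

\begin{lemma}\label{lem:vdc}
Let $f$ be a function on an abelian group, supported in a finite set $\cB$. Let
$k\ge1$, and let $\cH_1,\ldots,\cH_k$ be finite nonempty sets with
$\#(\cB-\cH_l)\ll\#\cB$ and $\#(\cH_l-\cH_l)\ll\#\cH_l$. Let $c$ be a function
that is invariant under translation by $\cH_1$ and satisfies
$\sum_{x\in\cB-\cH_1}|c(x)|^2\le\mathcal L\,\#\cB$. Then
\[
\bigg|\frac1{\#\cB}\sum_xc(x)f(x)\bigg|^{2^k}\ll\mathcal L^{2^{k-1}}
\mathop{\mathbb E}_{h_l\in\cH_l-\cH_l}
\bigg|\frac1{\#\cB}\sum_x\Delta_{h_1}\cdots\Delta_{h_k}f(x)\bigg|,
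\]
where $\mathbb E$ denotes the average.
\end{lemma}

\begin{proof}
We have $\sum_xc(x)f(x)=\sum_xc(x)\,\mathbb E_{h\in\cH_1}f(x+h)$, and Cauchy's
inequality gives the case $k=1$. The function $\Delta_{h_1}f$ is again
supported in $\cB$. Repeat the argument with $c=1$ and use H\"older's
inequality.
\end{proof}

In the next lemma $\Gamma$ is one of finitely many $\fo$-lattices in $A_I$,
$A_J$ or $A$, with a fixed $\Z$-basis $e_1,\ldots,e_l$. We fix a smooth
function $\varphi\ge0$ of compact support on $\Gamma\otimes\R$ with
$\varphi(0)>0$, so that $\sum_{y\in\Gamma}\varphi(y/Y)\asymp Y^l$.

\begin{lemma}\label{lem:last}
For $\iota$ in a set of bounded size, let $\epsilon_\iota=\pm1$, let
$x_\iota\in\cO$, and let $z_\iota\colon\Gamma\to\cO$ be $\fo$-linear. Suppose
that
\[
|x_\iota|\ll P,\qquad |z_\iota(y)|\ll\frac{P|y|}{HY}.
\]
Put $x_\iota(y)=x_\iota+qz_\iota(y)$ and
$G_j(y)=\sum_\iota\epsilon_\iota F_j(x_\iota(y))$. Suppose that $G_j$ is
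constant for $d_j<d$, and that
\[
G_j(y)=G_j(0)+qM\xi_j(y)\qquad(d_j=d),
\]
where $\bxi=(\xi_j)\colon\Gamma\to\fo^r$ is $\fo$-linear. Then either
\begin{equation}\label{eq:alt}
\|qM\bxi(e_\nu)\cdot\bal^{(d)}\|\ll Z/Y\qquad(1\le\nu\le l),
\end{equation}
or, for every $B>0$,
\[
\sum_{y\in\Gamma}\varphi(y/Y)\prod_\iota W(x_\iota(y)/P)\,
E\Big(\sum_j\alpha_jG_j(y)\Big)\ll Y^lZ^{-B}.
\]
\end{lemma}

\begin{proof}
Let $d_j>d$, and write $q\alpha_j=a_j+\beta_j$ with $a_j\in\fd^{-1}$ and
$|\beta_j|\le HP^{-d_j}$. For $x,z\in\cO$ we have
$F_j(x+qz)=F_j(x)+q\Phi_j(x,z)$, where
\[
\Phi_j(x,z)=\sum_{k=1}^{d_j}\binom{d_j}kq^{k-1}
T_j(x,\ldots,x,\underbrace{z,\ldots,z}_k)\in\fo .
\]
Hence $E(\alpha_jF_j(x+qz))=E(\alpha_jF_j(x))E(\beta_j\Phi_j(x,z))$. Since
\[
HP^{-d_j}\cdot H^{k-1}P^{d_j-k}(P/H)^k=1,
\]
the function $\beta_j\Phi_j(x_\iota,z_\iota(y))$ is a polynomial in $y/Y$ with
bounded coefficients. So is $x_\iota(y)/P$. The sum in the lemma therefore has
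the shape
\[
\sum_{y\in\Gamma}\psi(y/Y)E(qM\bxi(y)\cdot\bal^{(d)}),
\]
where $\psi$ has bounded support and bounded derivatives of each order.

By repeated summation by parts this is $O(Y^lZ^{-B})$, unless each of the real
numbers $\Tr_{K/\Q}(qM\bxi(e_\nu)\cdot\bal^{(d)})$ lies within $Z/Y$ of an
integer. Suppose that they all do, and let $\omega$ run over a $\Z$-basis of
$\fo$. Then $\omega e_\nu$ is a bounded integer combination of
$e_1,\ldots,e_l$. Thus $\Tr_{K/\Q}(\omega qM\bxi(e_\nu)\cdot\bal^{(d)})$ lies
within $O(Z/Y)$ of an integer. As $\fd^{-1}$ is the lattice dual to $\fo$, this
is \eqref{eq:alt}.
\end{proof}

\subsection{An approximation at each scale}

\begin{lemma}\label{lem:scale}
Assume \eqref{eq:large}, \eqref{eq:ind} and \eqref{eq:scales}. Then there is a
nonzero $\delta_M\in\fo$ with
\[
|\delta_M|\ll Z^{3dr},\qquad \|\delta_MqM\alpha_j\|\ll Z^{3dr}/Y\quad(d_j=d).
\]
\end{lemma}

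\begin{proof}
Let $C_1$ be a large constant. Call $\bxi\in\fo^r$ \emph{good} if
\[
|\bxi|\le C_1Z^{3d},\qquad\|qM\bxi\cdot\bal^{(d)}\|\le C_1Z/Y .
\]
If there are $r$ linearly independent good vectors, take $\delta_M$ to be their
determinant. The lemma then follows on multiplying by the adjugate matrix.

Otherwise some nonzero $(c_j)\in K^r$ is orthogonal to every good vector. Put
$F=\sum_{d_j=d}c_jF_j$ and $T=\sum_{d_j=d}c_jT_j$. We shall bound the three
terms in Lemma \ref{lem:rank} and reach a contradiction. Fix $B\ge4^Dm\tau$.

\smallskip
\emph{Type $0$.} By \eqref{eq:mass} and \eqref{eq:mass0} we have
$\Sigma(\bal)\ll P^{mn-mn_O/2}(\log P)^{O(1)}$. So \eqref{eq:large} gives
$P^{n_O/2}\le Z^\tau$, and hence
\begin{equation}\label{eq:nO}
n_O\le\tau/10 .
\end{equation}

\smallskip
\emph{Type} II. We claim that
\begin{equation}\label{eq:gJ}
\GR(T^J)\le2^{2d-1}\tau .
\end{equation}
We may assume that $J$ is nonempty. Put
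\[
\Gamma=\prod_{i\in J}\fc_i^{-1},\qquad\Gamma'=\prod_{i\in J}\fc_i,\qquad
U_i=P/V_i .
\]
Let $\cB$ be the set of $(u,v)\in\Gamma\times\Gamma'$ with $|u_i|\ll U_i$ and
$|v_i|\ll V_i$, so that $\#\cB\asymp P^{mn_J}$. By \eqref{eq:mass} and
\eqref{eq:large} we can fix the $x_i$ with $i\notin J$ so that
\[
\frac1{\#\cB}\bigg|\sum_{u,v}a(u)f(u,v)\bigg|\ge Z^{-m\tau}\log P,\qquad
f(u,v)=b(v)W(x/P)E(\bal\cdot\bF(x)).
\]
Here $x_i=u_iv_i$ for $i\in J$. The functions $a$ and $b$ are the products of
the $a_i$ and of the $b_i$, normalized so that $|a|,|b|\le1$. The function $f$
is supported in $\cB$.

For $i\in J$ let $\nu_i$ be the largest power of $2$ that exceeds neither $N$
nor $\max(1,V_i/Z)$, and put $\lambda_i=N/\nu_i$. Then $\lambda_i$ is an
integer and $\lambda_i\ll1+NZ/V_i$. Since $V_i\gg Z$ and
$HY\le P^{1/2}\ll U_i$, it follows from \eqref{eq:scales} that
\begin{equation}\label{eq:fit}
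\nu_iZ\ll V_i,\qquad t\lambda_iZ\le HY\lambda_i\ll U_i .
\end{equation}
Regard $\lambda=(\lambda_i)$ and $\nu=(\nu_i)$ as elements of $A_J$. Their
product is the scalar $N$.

Apply Lemma \ref{lem:vdc} with $c=a(u)$. Use first $d$ shifts
$v\mapsto v+\nu k_l$ and then $d-1$ shifts $u\mapsto u+t\lambda h_l$, where
$k_l\in\Gamma'$ and $h_l\in\Gamma$ range over balls of radius $\asymp Z$. This
is permitted by \eqref{eq:fit}. Write
$\boldsymbol h=(k_1,\ldots,k_d,h_1,\ldots,h_{d-1})$, and let
$f_{\boldsymbol h}$ be the differenced function. We obtain
\begin{equation}\label{eq:diff}
\mathop{\mathbb E}_{\boldsymbol h}
\bigg|\frac1{\#\cB}\sum_{u,v}f_{\boldsymbol h}(u,v)\bigg|
\gg Z^{-2^{2d-1}m\tau}\log P .
\end{equation}

In the inner sum replace $u$ by $u+q\lambda y$, and average over $y\in\Gamma$
with weight $\varphi(y/Y)$. By \eqref{eq:fit}, only $O(\#\cB)$ pairs $(u,v)$
contribute, and they satisfy $|u_i|\ll U_i$ and $|v_i|\ll V_i$. For each such
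pair the factors coming from $b$ do not depend on $y$. The remaining sum over
$y$ is of the kind in Lemma \ref{lem:last}, with
$z_\iota(y)=\lambda v_\iota y$ for certain shifts $v_\iota$ of $v$. The
required bound for $z_\iota$ follows from \eqref{eq:fit}.

The $d$ differences in $v$ annihilate the forms of degree less than $d$. They
turn a form $F_j$ of degree $d$ into $d!\,T_j(u\nu k_1,\ldots,u\nu k_d)$. After
the $d-1$ differences in $u$ this is affine in $u$, and its increment under
$u\mapsto u+q\lambda y$ is $qM\xi_j(y)$, where
\[
\xi_j(y)=d!\,T_j^J(\boldsymbol h,y)\in\fo .
\]
On the basis of $\Gamma$ we have $|\bxi|\ll Z^{2d-1}$.

If \eqref{eq:alt} fails, then the term of \eqref{eq:diff} indexed by
$\boldsymbol h$ is $O(Z^{-B})$. If it holds, then $\bxi$ takes good values on
the basis, and so $\boldsymbol h\in\mathcal Y(T^J)$. By Lemma \ref{lem:count},
the left side of \eqref{eq:diff} is therefore
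$O(Z^{-m\GR(T^J)}+Z^{-B})$. This proves \eqref{eq:gJ}.

\smallskip
\emph{Type} I. We claim that
\begin{equation}\label{eq:gI}
\GR(T^I)\le2^{d-1}\tau\quad\text{if }d\ge2,\qquad
F|_{A_I}=0\quad\text{if }d=1 .
\end{equation}
We may assume that $I$ is nonempty. For $i\notin I$ we now ignore the
factorization of $x_i$, and put $v_i=V_i=1$ and $\fc_i=\cO_i$. Let
$\Gamma=\prod_{i\le s}\fc_i^{-1}$, and let $\cB$ be the set of $u\in\Gamma$
with $|u_i|\ll P/V_i$ for all $i$. We can fix the $v_i$ with $i\in I$ so that
\[
\frac1{\#\cB}\bigg|\sum_{u\in\Gamma}c(u)W(uv/P)E(\bal\cdot\bF(uv))\bigg|
\ge Z^{-m\tau}(\log P)^{C_0-O(1)} .
\]
Here $c(u)=\prod_{i\notin I}\vartheta_i(u_i)$, with each factor restricted to
$u_i\sim P$. This function is invariant under $\Gamma\cap A_I$, and by
\eqref{eq:mass} its mean square is $(\log P)^{O(1)}$. By \eqref{eq:scales},
\begin{equation}\label{eq:fit2}
tNZ\le HYN\le P/Z^2\ll P/V_i .
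\end{equation}

Let $d\ge2$. Apply Lemma \ref{lem:vdc} with $d-1$ shifts $u\mapsto u+tNh_l$,
where $h_1\in\Gamma\cap A_I$ and $h_2,\ldots,h_{d-1}\in\Gamma$ range over balls
of radius $\asymp Z$. This removes $c$, and shows that the normalized
differenced sums have average size $\gg Z^{-2^{d-1}m\tau}\log P$. Replace $u$
by $u+qNy$ and average over $y\in\Gamma$ as before. By \eqref{eq:fit2},
Lemma \ref{lem:last} applies with $z_\iota(y)=Nvy$ and
\[
\xi_j(y)=d!\,T_j(vh_1,\ldots,vh_{d-1},vy)\in\fo .
\]
Since $|v|\ll Z^2$, we have $|\bxi|\ll Z^{3d}$ on the basis. So each normalized
differenced sum is $O(Z^{-B})$ unless
$(vh_1,\ldots,vh_{d-1})\in\mathcal Y(T^I)$. Multiplication by $v$ is a
$K$-linear automorphism of $A_I$ and of $A$. By Lemma \ref{lem:count}, the
proportion of such tuples is therefore $O(Z^{-m\GR(T^I)})$. This gives
\eqref{eq:gI}.

If $d=1$, we do not difference. We replace $u$ by $u+qNy$ with
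$y\in\Gamma\cap A_I$, which leaves $c$ unchanged, and apply
Lemma \ref{lem:last} with $\xi_j(y)=F_j(vy)$. The second alternative of that
lemma contradicts the lower bound above. So $\bxi$ takes good values on a basis
of $\Gamma\cap A_I$, and $F$ vanishes on $A_I$.

\smallskip
Now Lemma \ref{lem:rank}, \eqref{eq:nO}, \eqref{eq:gJ} and \eqref{eq:gI} give
\[
\rk F\le\big(d2^{d-1}+4^d+\tfrac15\big)\tau<2\cdot4^D\tau=\rk\bF .
\]
This contradicts the definition of $\rk\bF$.
\end{proof}

\subsection{Comparison of the scales}

\begin{lemma}\label{lem:glue}
Assume \eqref{eq:large} and \eqref{eq:ind}, and put $H'=HZ^{10dr}$. Then there
is a nonzero $q'\in\fo$ with
\[
|q'|\le H',\qquad\|q'\alpha_j\|\le H'P^{-d_j}\quad(d_j\ge d).
\]
\end{lemma}

\begin{proof}
Start from $N=t=1$, and double $N$ or $t$ repeatedly until both are as large as
\eqref{eq:scales} allows. The resulting values of $M$ begin at $1$, and each is
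an integer multiple of the preceding one, with ratio at most $2^d$. The last
value $M^*$ satisfies
\[
M^*\gg\Big(\frac P{HYZ^2}\Big)^d\Big(\frac{HY}Z\Big)^{d-1}
=\frac{P^d}{HYZ^{3d-1}} .
\]

Fix $j$ with $d_j=d$, and let $\beta\in K_\infty$ represent $q\alpha_j$. By
Lemma \ref{lem:scale},
\[
\delta_MM\beta=a_M+\varepsilon_M,\qquad a_M\in\fd^{-1},\qquad
|\varepsilon_M|\ll Z^{3dr}/Y .
\]
For consecutive values $M$ and $M'=gM$ we find that
\[
|g\delta_{M'}a_M-\delta_Ma_{M'}|
=|\delta_M\varepsilon_{M'}-g\delta_{M'}\varepsilon_M|\ll Z^{6dr}/Y=1/Z .
\]
The element on the left lies in the lattice $\fd^{-1}$, and $Z$ is large, so it
is zero. Thus $a_M/(\delta_MM)$ does not depend on $M$. Consequently
\[
\delta_1\delta_{M^*}\beta=\delta_{M^*}a_1+\delta_1\varepsilon_{M^*}/M^* .
\]

Put $q'=q\delta_1\delta_{M^*}$, which does not depend on $j$. Then
$|q'|\ll HZ^{6dr}$, and
\[
\|q'\alpha_j\|\ll\frac1{ZM^*}\ll HZ^{6dr+3d-1}P^{-d}\qquad(d_j=d).
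\]
For $d_j>d$, \eqref{eq:ind} gives $\|q'\alpha_j\|\ll HZ^{6dr}P^{-d_j}$. Since
$6dr+3d-1<10dr$ and $Z$ is large, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
Start with $q=H=1$ at $d=D$, and apply Lemma \ref{lem:glue} to the degrees in
decreasing order. The product of all the factors $Z^{10dr}$ is
$Z^{10\cD}=Q\le P^{1/2}$, so the last condition in \eqref{eq:ind} holds at each
step. After the final step we have $\bal\in\mathfrak M(Q)$, as required.
\end{proof}

\section{Contribution from the minor arcs}

From now on we assume \eqref{eq:rank}. Then $\kappa>2\cD\ge R+1$, and we put
\[
\varpi=m(\kappa-2\cD)>0 .
\]

\begin{lemma}\label{lem:minor}
For $1\le Q\le P^{1/2}$,
\[
\int_{\T^R\setminus\mathfrak M(Q)}|S(\bal)|\,d\bal
\ll P^{m(n-\cD)}Q^{-\varpi}(\log P)^C .
\]
\end{lemma}

\begin{proof}
Multiplication by a nonzero $q\in\fo$ preserves the measure on $\T^R$, and
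there are $O(X^m)$ such $q$ with $|q|\le X$. So $\mathfrak M(X)$ has measure
$O(X^{m(R+1)}P^{-m\cD})$. For $X\le P^{1/2}$, Proposition \ref{Prop} then shows
that $\mathfrak M(2X)\setminus\mathfrak M(X)$ contributes
$O(P^{m(n-\cD)}X^{-\varpi}(\log P)^C)$. Sum this over $X=Q,2Q,4Q,\ldots$ up to
$P^{1/2}$. Outside $\mathfrak M(P^{1/2})$ we have
\[
S(\bal)\ll P^{mn-m\kappa/2}(\log P)^C=P^{m(n-\cD)-\varpi/2}(\log P)^C,
\]
which is also acceptable.
\end{proof}

\section{The singular series and singular integral}

Normalize the measures on $L_i\otimes_\Q\R$ and on $K_\infty$ so that $\cO_i$
and $\fd^{-1}$ have covolume $1$. For $\bga\in(K/\fd^{-1})^R$, choose a
positive integer $q$ with $q\bga=\boldsymbol0$ and put
\[
G(\bga)=\mathop{\mathbb E}_{x\in(\cO/q\cO)^\times}E(\bga\cdot\bF(x)).
\]
This does not depend on $q$. For $\bet\in K_\infty^R$ put
\[
\upsilon(\bet)=\int_{A_\infty}w(x)E(\bet\cdot\bF(x))\,dx,\qquad
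\bet_P=(\eta_jP^{-d_j})_j .
\]

We use Mitsui's prime number theorem \cite{Mit}, in the following form; see Kai
\cite{Kai1} for convex regions. The possible exceptional zero is removed by
Siegel's theorem, so our error terms are ineffective. Let $\rho_i$ be the
residue of the zeta function of $L_i$. Let $B>0$, let $q\le(\log P)^B$ be a
positive integer, let $a\in(\cO_i/q\cO_i)^\times$, and let $\mathcal R$ be a
convex subset of $\{|x|\ll P\}$ in $L_i\otimes_\Q\R$. Then
\begin{equation}\label{eq:PNT}
\sum_{\substack{x\in\cO_i\cap\mathcal R\\ x\equiv a\bmod q}}\theta_i(x)
=\frac{\operatorname{vol}\mathcal R}{\rho_i\,\#(\cO_i/q\cO_i)^\times}
+O\big(P^{mn_i}(\log P)^{-B}\big).
\end{equation}
By \eqref{eq:mass0} it makes no difference here whether one counts with
$\theta_i$, with $\Lambda_i$, or over all prime elements.

\begin{lemma}\label{lem:major}
Let $B>0$. If the order of $\bga$ and the size $|\bet|$ are both at most
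$(\log P)^B$, then
\[
S(\bga+\bet_P)=\rho^{-1}P^{mn}G(\bga)\upsilon(\bet)
+O\big(P^{mn}(\log P)^{-B}\big).
\]
\end{lemma}

\begin{proof}
Let $q$ be the order of $\bga$. Every $x$ counted in $S$ is invertible modulo
$q$, because the $\Nm x_i$ are primes larger than $q$. Split the sum into
residue classes modulo $q$ and into products of cubes of side
$P(\log P)^{-2B}$. On each product of cubes the function
$w(x/P)E(\bet\cdot\bF(x/P))$ varies by $O((\log P)^{-B})$. Now apply
\eqref{eq:PNT} in each factor, with a sufficiently large exponent in place of
$B$.
\end{proof}

The convergence of the singular series and integral follows by comparing this
lemma with Proposition \ref{Prop}. With $q$ running over the nonzero elements
of $\fo$, define
\[
h(\bga)=\min\{|q|:q\bga=\boldsymbol0\},\qquad
h(\bet)=\min_q\max(|q|,|q\bet|).
\]
For such $q$ the element $(\Nm q)/q$ lies in $\fo$ and has size at most
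$|q|^{m-1}$. Hence
\begin{equation}\label{eq:height}
\operatorname{ord}\bga\le h(\bga)^m,\qquad|\bet|\le h(\bet)^m .
\end{equation}

\begin{lemma}\label{lem:conv}
For $Q\ge1$,
\[
\sum_{h(\bga)\ge Q}|G(\bga)|\ll Q^{-\varpi/2},\qquad
\int_{h(\bet)\ge Q}|\upsilon(\bet)|\,d\bet\ll Q^{-\varpi/2}.
\]
\end{lemma}

\begin{proof}
We first show that, for each $\varepsilon>0$,
\begin{equation}\label{eq:decay}
G(\bga)\ll h(\bga)^{-m\kappa+\varepsilon},\qquad
\upsilon(\bet)\ll h(\bet)^{-m\kappa+\varepsilon}.
\end{equation}
Let $h$ be $h(\bga)$ or $h(\bet)$, which we may assume to be large. Take
$P=\exp(h^{\varepsilon/C})$, and take $\bal=\bga$ or $\bal=\bet_P$
respectively. Let $q\in\fo$ with $0<|q|\le h/2$.

In the first case $q\bga$ is nonzero and has order at most $h^m$, so some
$\|q\alpha_j\|$ is $\gg h^{-m}$. In the second case $|q\bet|\le h^{m+1}$, so
$\|q\alpha_j\|=|q\eta_j|P^{-d_j}$ for all $j$, while $|q\bet|\ge h$. In both
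cases $\bal\notin\mathfrak M(h/2)$, and Proposition \ref{Prop} gives
$S(\bal)\ll P^{mn}h^{-m\kappa+\varepsilon}$.

By \eqref{eq:height}, Lemma \ref{lem:major} applies with $B$ large in terms of
$\varepsilon$. As $G(\boldsymbol0)=1$, this gives the bound for $\upsilon$. The
sum $G$ does not depend on $w$, so its bound follows on using any weight with
$\upsilon(\boldsymbol0)\ne0$. This proves \eqref{eq:decay}.

Summing over $q$, we see that there are $O(X^{m(R+1)})$ elements $\bga$ with
$h(\bga)\le X$, and that the set $h(\bet)\le X$ has measure $O(X^{m(R+1)})$.
Since $m\kappa-m(R+1)\ge\varpi$, the lemma follows by dyadic summation.
\end{proof}

We may now define the absolutely convergent expressions
\begin{equation}\label{eq:SI}
\mathfrak S(\bb)=\sum_{\bga}G(\bga)E(-\bga\cdot\bb),\qquad
\mathfrak I(\boldsymbol t)=\int_{K_\infty^R}\upsilon(\bet)
E(-\bet\cdot\boldsymbol t)\,d\bet .
\end{equation}
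Orthogonality and the Chinese remainder theorem give
$\mathfrak S(\bb)=\prod_p\mathfrak S_p(\bb)$, where
\[
\mathfrak S_p(\bb)=\lim_{k\to\infty}p^{kmR}\,
\frac{\#\{x\in(\cO/p^k\cO)^\times:\bF(x)\equiv\bb\bmod p^k\}}
{\#(\cO/p^k\cO)^\times}.
\]
Moreover $|\mathfrak S_p(\bb)-1|$ is at most the sum of $|G(\bga)|$ over the
nonzero $\bga$ of $p$-power order. So there is a $p_0$, independent of $\bb$,
such that
\begin{equation}\label{eq:tail}
\prod_{p>p_0}\mathfrak S_p(\bb)\ge\tfrac12 .
\end{equation}

The number $\mathfrak S_p(\bb)$ is the density at $\bb$ of the image under
$\bF$ of Haar measure on $(\cO\otimes\Z_p)^\times$. Likewise $\mathfrak I$ is
the continuous density of the image of $w(x)\,dx$. By the implicit function
theorem, $\mathfrak S_p(\bb)>0$ if $\bF$ is a submersion at some solution of
$\bF(x)=\bb$ in $(\cO\otimes\Z_p)^\times$. For the same reason
$\mathfrak I(\boldsymbol t)>0$ if $w\ge0$ and $\bF$ is a submersion at some
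solution of $\bF(x)=\boldsymbol t$ with $w(x)>0$.

\section{Contribution from the major arcs and proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Put $Q=(\log P)^{2(B+C)/\varpi}$. Let $\mathfrak N$ be the set of points
$\bga+\bet_P$ with $\operatorname{ord}\bga\le Q^m$ and $|\bet|\le Q^m$. For
large $P$ this representation is unique. On replacing $q$ by $\Nm q$ in the
definition of $\mathfrak M(Q)$, we see that
$\mathfrak M(Q)\subseteq\mathfrak N$. By Lemma \ref{lem:minor}, the complement
of $\mathfrak N$ contributes $O(P^{m(n-\cD)}(\log P)^{-B})$ to
\eqref{eq:circle}.

The measure of $\mathfrak N$ is $P^{-m\cD}(\log P)^{O(1)}$. So
Lemma \ref{lem:major}, with a sufficiently large exponent, shows that
$\mathfrak N$ contributes
\[
\rho^{-1}P^{m(n-\cD)}
\sum_{\operatorname{ord}\bga\le Q^m}G(\bga)E(-\bga\cdot\bb)
\int_{|\bet|\le Q^m}\upsilon(\bet)E(-\bet_P\cdot\bb)\,d\bet,
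\]
with an acceptable error. By \eqref{eq:height} and Lemma \ref{lem:conv}, the
sum and the integral are bounded, and completing them changes each by
$O(Q^{-\varpi/2})$. All the estimates are uniform in $\bb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $F=\sum c_jF_j$ be a combination of forms of one degree, with
$c_{j_0}\ne0$. By Euler's identity, $F$ vanishes wherever $\nabla F$ does. A
point at which $\nabla F$ and the $R-1$ forms $F_j$ with $j\ne j_0$ all vanish
is thus a zero of $\bF$ at which the Jacobian matrix has rank less than $R$. It
must be the origin. Hence $\dim\{\nabla F=0\}\le R-1$, so that
$\rk\bF\ge n-R+1$ and \eqref{eq:rank} holds.

The local points in (i) and (ii) are nonzero at every place of $K$ involved, so
$\bF$ is a submersion at each of them. In particular
$\mathfrak S(\boldsymbol0)>0$. Let $x_0$ be the point in (ii).

The variety $V$ is the cone over a smooth complete intersection of positive
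dimension, so it is geometrically irreducible. Suppose that a polynomial $g$
over $K$ vanishes at every prime point of $V$ but not on all of $V$. After
discarding those homogeneous parts of $g$ that vanish on $V$, we may assume
that its leading form $g_0$ does not vanish on $V$.

Fix an archimedean place of $K$. Every neighbourhood of the smooth point $x_0$
in the points of $V$ over that place is Zariski dense in $V$. So we may move
$x_0$ slightly to arrange that $g_0(x_0)\ne0$. Choose $w\ge0$ with $w(x_0)>0$,
supported in a set on which $|g_0|\gg1$. Then $\mathfrak I(\boldsymbol0)>0$.
For large $P$, Theorem \ref{Thm2} gives a prime point $x\in V$ with
$w(x/P)>0$. But
\[
g(x)=P^{\deg g}\big(g_0(x/P)+O(1/P)\big)\ne0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Take $K=\Q$, $A=L$ and $F(x)=\Tr(x^k)$. In split coordinates $F$ is the sum of
the $k$-th powers, so $\rk F=n$ and \eqref{eq:rank} holds. Put $P=b^{1/k}$.
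Choose $w\ge0$ supported on totally positive elements, with $w(n^{-1/k})>0$.
Then $\mathfrak I(1)>0$. By Theorem \ref{Thm2} and \eqref{eq:tail}, it remains
to bound $\mathfrak S_p(b)$ from below for each $p\le p_0$, uniformly in $b$.

Write $\cO_p=\cO_L\otimes\Z_p$ and $k\Tr(\cO_p)=p^e\Z_p$. Let
$x\in\cO_p^\times$ satisfy $F(x)=b$. For $y\in\cO_p$ we have
\[
F\big(x(1+p^{e+1}y)\big)=b+p^{2e+1}\big(\ell(y)+p\Psi(y)\big).
\]
Here $\ell(y)=p^{-e}k\Tr(x^ky)$ is a linear map onto $\Z_p$, and $\Psi$ is a
polynomial with coefficients in $\Z_p$. By Hensel's lemma, $\ell+p\Psi$ carries
Haar measure on $\cO_p$ to Haar measure on $\Z_p$. The coset
$x(1+p^{e+1}\cO_p)$ alone therefore gives
$\mathfrak S_p(b)\ge p^{-n(e+1)}$, and $e$ does not depend on $b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bir}
B.~J. Birch, Forms in many variables,
Proc. Roy. Soc. Ser. A {\bf 265}, 245--263 (1961/62).

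\bibitem{BGS}
J. Bourgain, A. Gamburd, and P. Sarnak,
Affine linear sieve, expanders, and sum-product,
Invent. Math. {\bf 179}, 559--644 (2010).

\bibitem{BHB}
T.~D. Browning and D.~R. Heath-Brown,
Forms in many variables and differing degrees,
J. Eur. Math. Soc. {\bf 19}, 357--394 (2017).

\bibitem{CM}
B. Cook and \'A. Magyar, Diophantine equations in the primes,
Invent. Math. {\bf 198}, 701--737 (2014).

\bibitem{DY}
Y. Diao and S. Yamagishi, Prime points on smooth hypersurfaces,
arXiv:2610.09735 (2026).

\bibitem{Die}
R. Dietmann, Weyl's inequality and systems of forms,
Q. J. Math. {\bf 66}, 97--110 (2015).

\bibitem{FM}
C. Frei and M. Madritsch, Forms of differing degrees over number fields,
Mathematika {\bf 63}, 92--123 (2017).

\bibitem{FI}
J. Friedlander and H. Iwaniec, The polynomial $X^2+Y^4$ captures its primes,
Ann. of Math. {\bf 148}, 945--1040 (1998).

\bibitem{HB}
D.~R. Heath-Brown, Primes represented by $x^3+2y^3$,
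Acta Math. {\bf 186}, 1--84 (2001).

\bibitem{Hua}
L.~K. Hua, Additive theory of prime numbers,
Transl. Math. Monogr., vol.~13, American Mathematical Society, 1965.

\bibitem{Kai1}
W. Kai, Notes on Mitsui's prime number theorem with Siegel zeros,
arXiv:2209.11816.

\bibitem{Kai2}
W. Kai, Linear patterns of prime elements in number fields,
arXiv:2306.16983.

\bibitem{KMZ}
S. Kopparty, G. Moshkovitz, and J. Zuiddam,
Geometric rank of tensors and subrank of matrix multiplication,
Discrete Anal. {\bf 2023}, Paper No.~1.

\bibitem{LX}
J. Liu and S. Xie, Forms in prime variables and differing degrees,
arXiv:2405.06523.

\bibitem{LX2}
J. Liu and S. Xie, Multiple Gauss sums, arXiv:2604.03347 (2026).

\bibitem{LZ}
J. Liu and L. Zhao, On forms in prime variables,
Trans. Amer. Math. Soc. {\bf 376}, 8621--8656 (2023).

\bibitem{May}
J. Maynard, Primes represented by incomplete norm forms,
Forum Math. Pi {\bf 8}, e3 (2020).

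\bibitem{Mit}
T. Mitsui, Generalized prime number theorem,
Japan. J. Math. {\bf 26}, 1--42 (1956).

\bibitem{Sch}
D. Schindler, A variant of Weyl's inequality for systems of forms and
applications, in: Advances in the theory of numbers, Fields Inst. Commun.,
vol.~77, 207--218 (2015).

\bibitem{Ski}
C.~M. Skinner, Forms over number fields and weak approximation,
Compositio Math. {\bf 106}, 11--29 (1997).

\bibitem{Vin}
I.~M. Vinogradov, Representation of an odd number as a sum of three primes,
Dokl. Akad. Nauk SSSR {\bf 15}, 291--294 (1937).

\bibitem{Yam18}
S. Yamagishi, Prime solutions to polynomial equations in many variables and
differing degrees, Forum Math. Sigma {\bf 6}, e19 (2018).

\bibitem{Yam19}
S. Yamagishi, Diophantine equations in semiprimes, arXiv:1709.03605.

\bibitem{Yam22}
S. Yamagishi, Diophantine equations in primes: Density of prime points on
affine hypersurfaces, Duke Math. J. {\bf 171}, 831--884 (2022).

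\end{thebibliography}
\end{document}
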